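\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\OptGeo}{OptGeo}
\DeclareMathOperator{\Ric}{Ric}
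\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}

\title[A short proof of the transport characterization of the NEC]
{A short proof of the optimal transport characterization of the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalletti, Manini and Mondino characterized the null energy condition by the
concavity of the Shannon entropy power along transports inside null
hypersurfaces. This note gives a short, self-contained proof in the original
generality: $C^2$ metrics and hypersurfaces, continuous weights, and no
restriction on supports or entropies. When the transport is parameterized by
generator and quantile, the entropy power becomes a geometric mean of concave
functions of time. The converse follows from a test on thin boxes and from the
vanishing of the shear at the tip of a light-cone. We also make explicit a
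causality hypothesis that the converse needs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a Riemannian manifold, lower bounds on the Ricci curvature can be read from
the convexity of the entropy along optimal transports
\cite{McCann97,OV,CEMS,vRS}. Cavalletti, Manini and Mondino \cite{CMM} found a
counterpart of this fact for the \emph{null energy condition} (NEC) of general
relativity, the requirement that $\Ric(v,v)\ge0$ for all null vectors $v$. Our
aim is to prove their theorem in a few pages. Besides basic Lorentzian geometry,
we use only Fubini's theorem, conditional distributions, Lebesgue's
differentiation theorem and Jensen's inequality.

\subsection*{Background on optimal transport and energy conditions}
Time-like Ricci bounds were characterized through optimal transport by McCann
\cite{McCann20} and Mondino--Suhr \cite{MoSu}, and McCann \cite{McCann24}
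obtained the NEC as a limiting case. Transport inside a null hypersurface was
first considered by Ketterer \cite{Ket}, for measures carried by space-like
cross-sections. The paper \cite{CMM} treats measures that are spread over the
hypersurface. This formulation is the basis of the non-smooth theory of
\cite{CMM25}; see \cite{CMM26} for a survey. We know of no proof of the smooth
characterization shorter than the one in \cite{CMM}, and we take that proof as
our term of comparison.

\subsection*{Challenges}
A null hypersurface has no intrinsic volume, and the transport cost along it is
too degenerate to select a plan. In \cite{CMM} the volume is replaced by a
\emph{rigged measure}, and the plan is selected by \emph{monotonicity}. That the
monotone plan points to the future is shown through Birkhoff's theorem, discrete
approximation and stability of optimal plans. The entropy inequality is then
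reached in stages. On each generator it is imported from the equivalence of the
curvature-dimension condition with its entropic version \cite{EKS}. The
resulting differential inequalities are mollified, integrated over a
cross-section, and summed over a decomposition of the plan. The converse has to
undo this integration, by a measure-theoretic localization. We shall need none
of these steps.

\subsection*{Main results}
A null hypersurface $H$ is ruled by null geodesics, its generators. Label them
by $z$ and let $s$ be an affine parameter on each. Given $N>2$ and a weight
$\Phi$, the weighted rigged measure has the form
\[
 \mm_L=e^\Phi\vol_L=h(z,s)^{N-2}\,\sigma(\de z)\,\de s .
\]
The condition $\NC^1(N)$ says that $h$ is concave in $s$. The condition
$\NC^e(N)$ says that null connected absolutely continuous measures can be joined
by a null-geodesic plan along which the entropy power
$\U_{N-1}=\exp(-\Ent/(N-1))$ lies above its chord. The precise notions, which
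are those of \cite{CMM}, are recalled in Definitions \ref{D:adm}, \ref{D:NC1},
\ref{D:plans} and \ref{D:NCe}. The following statement collects
\cite[Th.~5.12, 6.12, 7.3, 8.4, 8.5]{CMM}.

\begin{theorem}\label{T:main}
Let $(M,g)$ be a spacetime of dimension $n\ge3$, with $g\in C^2$. Let $H$ be an
admissible null hypersurface of class $C^2$, with a null-geodesic vector field
$L$. Let $\Phi\in C^0(H)$ and $N>2$.
\begin{enumerate}
\item If $\mu_0,\mu_1\in\Prob_{ac}(H)$ are null connected along $H$, then
exactly one monotone null-geodesic plan $\nu$ joins them. Its coupling is
induced by a map, and $\mu_t:=(e_t)_\sharp\nu\in\Prob_{ac}(H)$ for all
$t\in[0,1]$.
\item If $\NC^1(N)$ holds, then $t\mapsto\U_{N-1}(\mu_t|\mm_L)$ is concave along
every such plan. In particular $\NC^e(N)$ holds.
\item If $H$ is locally achronal, then $\NC^e(N)$ implies $\NC^1(N)$.
\item The NEC implies $\NC^1(n)$, with $\Phi=0$, on every admissible null
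hypersurface. Conversely, $\NC^1(n)$ on local future light-cones implies the NEC.
\end{enumerate}
\end{theorem}

\subsubsection*{\textbf{The hypothesis in (3)}}
Local achronality is automatic in a strongly causal spacetime, where therefore
NEC $\Leftrightarrow\NC^1(n)\Leftrightarrow\NC^e(n)$. It is not stated in
\cite[Th.~8.4]{CMM}, but it cannot simply be omitted. Null connected measures
are required to be at zero time separation, and this can make $\NC^e(N)$ vacuous
(Example \ref{E:vicious}). If that requirement is removed from the definition,
our proof gives the whole theorem in every spacetime, with no achronality
assumption (Remark \ref{R:notau}).

\subsubsection*{\textbf{The entropy power as a geometric mean}}
Let $X_0(z,u)$ and $X_1(z,u)$, $u\in(0,1)$, be the quantile functions of $\mu_0$
and $\mu_1$ on the generator $z$, and let $X_t=(1-t)X_0+tX_1$. The monotone plan
is the law of the curve $t\mapsto(z,X_t)$ under a single probability measure
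$\mathbb P$ on the pairs $(z,u)$. If $q\sigma$ is the law of $z$, then
\begin{equation}\label{eq:intro}
 \U_{N-1}(\mu_t|\mm_L)=\exp\int\log\Big[
 \Big(\frac{\partial_uX_t}{q}\Big)^{\frac1{N-1}}\,h(z,X_t)^{\frac{N-2}{N-1}}
 \Big]\,\de\mathbb P .
\end{equation}
The right-hand side is a geometric mean of functions that are affine or concave
in $t$, so it is concave. This is the proof of (2). No entropy is
differentiated, and all generators are handled at once.

\subsubsection*{\textbf{Origin of the ingredients}}
The ingredients are classical; what is offered here is the way of combining
them. For quantile couplings and the Jacobian identity on the line see
\cite{McCann97} and \cite[Sec.~2.2]{Villani}, and for the superadditivity of
the geometric mean see \cite[Ch.~VI]{HLP}. Passing from a pointwise Jacobian
inequality to the entropy power by Jensen's inequality is a known device, see
\cite{EKS} and, for related Euclidean arguments, \cite{Rioul,AR}. Ketterer
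\cite{Ket} also integrates a pointwise inequality, in his case for the R\'enyi
entropy on cross-sections. Proposition \ref{P:Ray} is the Raychaudhuri equation
\cite{HE,Galloway}. The test boxes in Section \ref{S:equiv}, the choice of their
lengths and the use of light-cones come from \cite[Sec.~8]{CMM}. We replace the
localization argument used there by the continuity of $h$, and the third-order
expansion of a determinant by the vanishing of the shear.

\subsection*{Plan of the paper}
Section \ref{S:prelim} fixes the conventions, and Section \ref{S:rigged}
computes the rigged measure. The monotone plan is built in Section \ref{S:OT},
and the concavity of the entropy power is proved in Section \ref{S:entropy}.
Section \ref{S:equiv} contains the two converse implications. The stability
theorem and the applications in \cite{CMM} are not discussed.

\section{Conventions and preliminaries}\label{S:prelim}

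\subsection{Spacetimes}
A spacetime is a smooth manifold $M$ of dimension $n\ge3$ with a time-oriented
$C^2$ metric $g$ of signature $(-+\dots+)$. Its geodesic flow is $C^1$, and the
linearized flow is given by the Jacobi equation
$J''+R(J,\dot\gamma)\dot\gamma=0$. Causal curves are locally Lipschitz, with
velocity future-directed causal or zero almost everywhere. We write $\le$ and
$\ll$ for the causal and chronological relations, and $\tau$ for the time
separation. We use three standard facts (see \cite[Ch.~14]{ONeill}, and
\cite{CG} for metrics of low regularity): the relation $\ll$ is open;
$x'\le x\ll y\le y'$ implies $x'\ll y'$; and $\tau(x,y)>0$ exactly when $x\ll y$.

\subsection{Null hypersurfaces}
Let $H\subset M$ be an embedded $C^2$ null hypersurface without boundary. Its
normal line is null and tangent to $H$, and we fix a future-directed $C^1$ field
$K$ spanning it. Locally $H=\{f=0\}$ and $K=c\nabla f$ along $H$, with
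$f\in C^2$. Hence the form
\[
 b(v,w):=g(\nabla_vK,w)=c\Hess f(v,w),\qquad v,w\in T_xH,
\]
is symmetric. From $g(K,K)=0$ we get $b(\cdot,K)=0$. Thus $b(K,\cdot)=0$, that
is, $\nabla_KK=\kappa K$ with $\kappa$ continuous. The maximal integral curves
of $K$, called \emph{generators}, are therefore reparameterized null geodesics.

We write $x\preceq y$ if $y$ lies on the generator of $x$, at or after $x$.
Causal vectors tangent to $H$ are multiples of $K$. Looking in flow boxes of
$K$, one sees that a causal curve in $H$ from $x$ to $y$ runs along a generator,
so that $x\preceq y$.

A \emph{cross-section} is an embedded $C^2$ hypersurface $S$ of $H$ transverse
to $K$. It is \emph{acausal} if it meets each generator at most once.

\begin{definition}\label{D:adm}
$H$ is \emph{admissible} if no generator is closed, and there are acausal
cross-sections $S_1,S_2,\dots$ whose union meets every generator. It is
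\emph{locally achronal} if each of its points has a neighborhood in $H$
containing no pair $x\ll y$.
\end{definition}

Admissibility is the standing assumption of \cite{CMM} (a causal null
hypersurface with a dense sequence of acausal cross-sections). We assume it from
now on.

\begin{remark}
If $M$ is strongly causal, then $H$ is locally achronal. Indeed, let $f$ define
$H$ in an open set $O\ni x$, with the sign chosen so that $\de f>0$ on
future-directed time-like vectors at points of $H\cap O$. Along a time-like
curve in $O$, the function $f$ is strictly increasing at each of its zeros, so
it vanishes at most once. By strong causality, time-like curves with endpoints
close to $x$ stay in $O$.
\end{remark}

\subsection{Local parameterization}
Let $S$ be an acausal cross-section, and let $H_S$ be the union of the
generators that meet it. For $z\in S$, parameterize the generator of $z$ by
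\[
 \Psi(z,s):=\exp_z(sK(z)),\qquad s\in I_z,
\]
where $I_z\ni0$ is an open interval. Set $D_S:=\{(z,s):z\in S,\ s\in I_z\}$.

\begin{lemma}\label{L:chart}
The sets $D_S\subset S\times\R$ and $H_S\subset H$ are open, and
$\Psi:D_S\to H_S$ is a $C^1$ diffeomorphism.
\end{lemma}

\begin{proof}
Let $\Theta(z,r)$, $z\in S$, be the flow of $K$. It is injective, since $S$ is
acausal and no generator is closed. It is a local $C^1$ diffeomorphism, since
$S$ is transverse to $K$. So it maps an open subset of $S\times\R$
diffeomorphically onto $H_S$, which is open. The affine parameter
\[
 s(z,r)=\int_0^r\exp\Big(\int_0^{r'}\kappa(\Theta(z,r''))\,\de r''\Big)\de r'
\]
is continuous and strictly increasing in $r$, so $D_S$ is open. Finally $\Psi$
is $C^1$, and the bijection $\Theta^{-1}\circ\Psi$ has the form
$(z,s)\mapsto(z,r(z,s))$ with $\partial_sr>0$.
\end{proof}

\section{Rigged measure and Ricci curvature}\label{S:rigged}

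\subsection{The rigged measure}
A \emph{null-geodesic vector field} is a Borel field $L$ on $H$ that is a
positive multiple of $K$ and is parallel along each generator. On $H_S$ this
means $L=\varphi(z)\,\partial_s\Psi$ with $\varphi>0$ Borel. The \emph{rigged
measure} $\vol_L$ is the volume of the metric $g|_{TH}+\alpha\otimes\alpha$,
where $\alpha$ is a Borel one-form on $H$ with $\alpha(L)=1$ (see
\cite{GO,CMM}). Fix $\Phi\in C^0(H)$ and $N>2$, and let $\mm_L:=e^\Phi\vol_L$.

Given local coordinates $z^i$ on $S$, put
$g_{ij}:=g(\partial_i\Psi,\partial_j\Psi)$ and
\[
 W(z,s):=\frac12\log\frac{\det g_{ij}(z,s)}{\det g_{ij}(z,0)},\qquad
 a:=W+\Phi\circ\Psi,\qquad h:=e^{a/(N-2)} .
\]
These functions do not depend on the coordinates. By Lemma \ref{L:chart} they
are finite and \emph{continuous on $D_S$}.

\begin{proposition}\label{P:rigged}
The measure $\vol_L$ does not depend on $\alpha$. If $\sigma$ is
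$\varphi^{-1}$ times the area measure of $S$, then on $H_S$
\begin{equation}\label{eq:mL}
 \mm_L=\Psi_\sharp\big(h(z,s)^{N-2}\,\sigma(\de z)\,\de s\big).
\end{equation}
\end{proposition}

\begin{proof}
In the frame $(\partial_i\Psi,\partial_s\Psi)$, replace $\partial_i\Psi$ by
$\partial_i\Psi-\alpha(\partial_i\Psi)L$. This changes neither $g_{ij}$ nor the
Gram determinant of $g+\alpha\otimes\alpha$. The new Gram matrix is block
diagonal, with blocks $(g_{ij})$ and $\varphi^{-2}$. So the density of $\vol_L$
in the coordinates $(z^i,s)$ is $\varphi^{-1}\sqrt{\det g_{ij}(z,s)}$.
\end{proof}

The Borel set $Q:=\bigcup_k\big(S_k\setminus\bigcup_{l<k}H_{S_l}\big)$ meets
each generator exactly once. Using on its $k$-th piece the objects attached to
$S_k$, we obtain a Borel isomorphism $\Psi$ from $\{(z,s):z\in Q,\ s\in I_z\}$
onto $H$, and \eqref{eq:mL} holds on all of $H$, with $\sigma$ a $\sigma$-finite
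measure on $Q$. (In particular null-geodesic vector fields exist: take
$L=\partial_s\Psi$.) We denote by $\Prob_{ac}(H)$ the set of probability
measures that are absolutely continuous with respect to $\mm_L$, or equivalently
to any Riemannian volume on $H$.

\subsection{The condition \texorpdfstring{$\NC^1(N)$}{NC1(N)}}
Let $\gamma$ be an affinely parameterized generator, with
$\dot\gamma=\lambda K$. Let $E_1,\dots,E_{n-2}$ be parallel orthonormal fields
along $\gamma$, orthogonal to $\dot\gamma$. Define the matrices
\[
 B_{kl}:=\lambda\,b(E_l,E_k),\qquad
 \mathsf R_{kl}:=g(R(E_l,\dot\gamma)\dot\gamma,E_k).
\]
The matrix $B$ is symmetric, and its trace-free part $B^\circ$ is the
\emph{shear}. The map $R(\cdot,\dot\gamma)\dot\gamma$ annihilates $\dot\gamma$
and takes values in $\dot\gamma^\perp$, so
$\tr\mathsf R=\Ric(\dot\gamma,\dot\gamma)$.

Let $\gamma_\eps$ be a variation of $\gamma$ through affinely parameterized
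generators, with initial data of class $C^1$ in $\eps$. Its Jacobi field is
tangent to $H$, so $J=\sum_ky_kE_k$ modulo $\dot\gamma$. Differentiating
$\dot\gamma_\eps=\lambda_\eps K(\gamma_\eps)$ in $\eps$ gives
$J'=\lambda\nabla_JK$ modulo $\dot\gamma$. Together with the Jacobi equation,
this yields
\begin{equation}\label{eq:y}
 y'=By,\qquad y''=-\mathsf Ry .
\end{equation}

\begin{proposition}\label{P:Ray}
Along $\gamma=\Psi(z,\cdot)$ the function $W$ is $C^2$, $W'=\tr B$, and
\begin{equation}\label{eq:Ray}
 W''+\frac{(W')^2}{n-2}=-\Ric(\dot\gamma,\dot\gamma)-|B^\circ|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be the matrix whose columns are the vectors $y$ of the fields
$\partial_i\Psi$. Then $(g_{ij})=Y^TY$, so $Y$ is invertible and
$W=\log|\det Y|+\mathrm{const}$. By \eqref{eq:y}, $B=Y'Y^{-1}$. Hence
$W'=\tr B$ and $B'=-B^2-\mathsf R$. Take the trace, and use
$\tr B^2=|B^\circ|^2+(\tr B)^2/(n-2)$.
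\end{proof}

\begin{definition}\label{D:NC1}
$(M,g,H,\Phi)$ satisfies $\NC^1(N)$ if $h(z,\cdot)$ is concave on $I_z$ for
every $k$ and every $z\in S_k$.
\end{definition}

Since $W'=\tr B$, another choice of cross-section or of $K$ changes $h$, on each
generator, by a constant factor and an affine change of parameter. So the
condition does not depend on these choices.

\begin{remark}\label{R:dist}
For $a$ locally Lipschitz on an open interval and $c>0$, the identity
$(e^{a/c})''=c^{-1}e^{a/c}\big(a''+(a')^2/c\big)$ holds against compactly
supported Lipschitz test functions. Concave functions are locally Lipschitz.
Hence $e^{a/c}$ is concave if and only if $a$ is locally Lipschitz and
$a''+(a')^2/c\le0$ in the sense of distributions. With $c=N-2$, this is the form
in which $\NC^1(N)$ is stated in \cite{CMM}.
\end{remark}

\begin{corollary}\label{C:NEC}
The NEC implies $\NC^1(n)$ for $\Phi=0$. If $\Phi\in C^2$ and $N>n$, then
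\[
 a''+\frac{(a')^2}{N-2}\le
 -\Big(\Ric-\Hess\Phi-\frac{\de\Phi\otimes\de\Phi}{N-n}\Big)(\dot\gamma,\dot\gamma),
\]
so the weighted NEC implies $\NC^1(N)$.
\end{corollary}

\begin{proof}
Both claims follow from \eqref{eq:Ray}. For the second, use
$\frac{(x+y)^2}{N-2}\le\frac{x^2}{n-2}+\frac{y^2}{N-n}$ with $x=W'$ and
$y=(\Phi\circ\gamma)'$.
\end{proof}

\section{Monotone transport along the generators}\label{S:OT}

Let $e_t:C([0,1];H)\to H$ denote the evaluation at time $t$.

\begin{definition}\label{D:plans}
Probability measures $\mu_0,\mu_1$ on $H$ are \emph{null connected along $H$} if
there is a probability measure $\nu$ on $C([0,1];H)$, concentrated on causal
curves, whose coupling $\pi:=(e_0,e_1)_\sharp\nu$ has marginals $\mu_0,\mu_1$
and satisfies
\begin{equation}\label{eq:tau}
 \tau(x,y)=0\qquad\text{for $\pi$-a.e.\ }(x,y).
\end{equation}
Such a $\nu$ is a \emph{null-geodesic plan}, written
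$\nu\in\OptGeo^H(\mu_0,\mu_1)$, if it is concentrated on affinely parameterized
segments of generators, constant curves included. It is \emph{monotone} if $\pi$
is concentrated on a Borel set $A\subset\{x\preceq y\}$ such that
\[
 (x,y),(x',y')\in A,\quad x\preceq x',\quad x\ne x'
 \qquad\Longrightarrow\qquad y\preceq y' .
\]
\end{definition}

In this section and the next we identify $\Psi(z,s)$ with $(z,s)$, for $z\in Q$.
Let $\mu_0,\mu_1\in\Prob_{ac}(H)$ be null connected along $H$. Causal curves in
$H$ keep $z$ fixed, so $\mu_0$ and $\mu_1$ have the same $z$-marginal
$\qq=q\sigma$. By Fubini's theorem, $\mu_i=f_i(z,s)\,\qq(\de z)\,\de s$ with
$f_i$ Borel. After discarding a $\qq$-null set of generators, $0<q<\infty$ and
each $f_i(z,\cdot)$ is a probability density on $I_z$. For $u\in(0,1)$ and
$t\in[0,1]$ set
\begin{gather*}
 F_i(z,s):=\int_{-\infty}^sf_i(z,r)\,\de r,\qquad
 X_i(z,u):=\min\{s:F_i(z,s)\ge u\},\\
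 X_t:=(1-t)X_0+tX_1,\qquad \mathbb P:=\qq\otimes\Leb|_{(0,1)} .
\end{gather*}
These functions are Borel, because $X_i(z,u)\le s$ exactly when
$u\le F_i(z,s)$. When $z$ is fixed we omit it from the notation. As $F_i$ is
continuous, $F_i(X_i(u))=u$; the map $X_i:(0,1)\to I_z$ is strictly increasing
and pushes $\Leb$ to $f_i\Leb$.

\begin{theorem}\label{T:plan}
The law $\nu$ of the curve $t\mapsto(z,X_t(z,u))$ under $\mathbb P$ is the
unique monotone element of $\OptGeo^H(\mu_0,\mu_1)$. Its coupling is induced by
the map $(z,s)\mapsto(z,T(z,s))$, where $T(z,s):=X_1(z,F_0(z,s))$.
\end{theorem}

\begin{proof}
Any coupling $\pi$ as in Definition \ref{D:plans} is the law of a pair
$((z,s),(z,r))$. Let $\pi_z$ be the conditional law of $(s,r)$ given $z$. For
$\qq$-a.e.\ $z$, its marginals have distribution functions $F_0$ and $F_1$.

\emph{Step 1: $\nu$ is a null-geodesic plan.} By construction
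$(e_i)_\sharp\nu=\mu_i$ for $i=0,1$. Take a coupling $\pi$ witnessing that
$\mu_0,\mu_1$ are null connected. Fix a typical $z$, and write
$\gamma=\Psi(z,\cdot)$. Since $s\le r$ holds $\pi_z$-a.e., we have $F_1\le F_0$,
hence $X_0\le X_1$. So $\nu$ is concentrated on causal geodesic segments.

To check \eqref{eq:tau}, suppose that $\gamma(X_0(u))\ll\gamma(X_1(u))$ at a
continuity point $u$ of $X_0$. Then $\gamma(X_0(u'))\ll\gamma(X_1(u))$ for some
$u'>u$. The events $\{s\le X_0(u')\}$ and $\{r\ge X_1(u)\}$ have $\pi_z$-measures
$u'$ and $1-u$, so their intersection has positive measure. On it
$\gamma(s)\ll\gamma(r)$, which contradicts \eqref{eq:tau} for $\pi$. Since $X_0$
has at most countably many discontinuities, \eqref{eq:tau} holds for $\nu$.

\emph{Step 2: $\nu$ is monotone.} We have $X_1=T(X_0)$, and $T$ is
non-decreasing on $\{0<F_0<1\}$. So the coupling is induced by $T$, and we can
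take for $A$ the part of the graph of $T$ where $s\le T(z,s)$.

\emph{Step 3: uniqueness.} Let $\pi$ be the coupling of a monotone plan. For
$\qq$-a.e.\ $z$, the measure $\pi_z$ is concentrated on the section $A_z$ of the
corresponding set $A$. Fix $(s,r)\in A_z$. For $(s',r')\in A_z$, the inequality
$s'<s$ forces $r'\le r$, and $s'>s$ forces $r'\ge r$. Taking $\pi_z$-measures,
\[
 F_0(s)\le F_1(r),\qquad 1-F_0(s)\le1-F_1(r).
\]
Thus $F_0(s)=F_1(r)$. Now $r=X_1(F_1(r))$ for $f_1\Leb$-a.e.\ $r$, since this
holds on the image of $X_1$. Hence $r=T(z,s)$ holds $\pi$-a.e., which determines
$\pi$. An affinely parameterized segment of a generator is determined by its
endpoints, so the plan is determined too.
\end{proof}

\begin{lemma}\label{L:density}
For every $t\in[0,1]$, the measure $\mu_t:=(e_t)_\sharp\nu$ has a density
$\rho_t$ with respect to $\mm_L$, and
\begin{equation}\label{eq:density}
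 \frac1{\rho_t(z,X_t)}=\frac{\partial_uX_t}{q(z)}\;h(z,X_t)^{N-2}\in(0,\infty)
 \qquad\text{$\mathbb P$-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$ and $t<1$. Since $X_0$ and $X_1$ are both increasing,
\[
 (1-t)\,|X_0(u)-X_0(u')|\le|X_t(u)-X_t(u')| .
\]
So $X_0=\psi\circ X_t$ for a Lipschitz function $\psi:\R\to\R$. If $Z\subset\R$
is Lebesgue-null, so is $\psi(Z)$, and therefore so is
$\{X_t\in Z\}\subset\{X_0\in\psi(Z)\}$. Hence $(X_t)_\sharp\Leb$ is absolutely
continuous; for $t=1$ we already know this. By Fubini's theorem
$\mu_t=f_t(z,s)\,\qq(\de z)\,\de s$, where $f_t(z,\cdot)$ is the density of
$X_t(z,\cdot)_\sharp\Leb$ for $\qq$-a.e.\ $z$.

Fix such a $z$, and let $F_t$ be the distribution function of $f_t\Leb$. As
$X_t$ is strictly increasing, $F_t(X_t(u))=u$. For a.e.\ $u$, the function $X_t$
is differentiable at $u$, and $X_t(u)$ avoids the null set where $F_t'=f_t$
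fails. The chain rule gives $f_t(X_t)\,\partial_uX_t=1$ a.e. Finally,
$\rho_t=qf_t/h^{N-2}$ by \eqref{eq:mL}.
\end{proof}

\section{Concavity of the entropy power}\label{S:entropy}

For a probability measure $\mu=\rho\,\mm_L$ with $(\rho\log\rho)_+\in L^1(\mm_L)$,
let $\Ent(\mu|\mm_L):=\int\log\rho\,\de\mu\in[-\infty,\infty)$. In all other
cases let $\Ent(\mu|\mm_L):=+\infty$. The entropy power is
\[
 \U_{N-1}(\mu|\mm_L):=\exp\Big(-\frac{\Ent(\mu|\mm_L)}{N-1}\Big)\in[0,\infty].
\]

\begin{definition}\label{D:NCe}
$(M,g,H,\Phi)$ satisfies $\NC^e(N)$ if, for all $\mu_0,\mu_1\in\Prob_{ac}(H)$
null connected along $H$, there is $\nu\in\OptGeo^H(\mu_0,\mu_1)$ such that
$\mu_t=(e_t)_\sharp\nu$ satisfies
\begin{equation}\label{eq:NCe}
 \U_{N-1}(\mu_t|\mm_L)\ge(1-t)\,\U_{N-1}(\mu_0|\mm_L)+t\,\U_{N-1}(\mu_1|\mm_L),
 \qquad t\in(0,1).
\end{equation}
\end{definition}

For a measurable function $j$ on a probability space, with values in
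$(0,\infty)$, define the \emph{geometric mean}
$\G(j):=\exp\int\log j\in[0,\infty]$. We set $\G(j):=0$ if $(\log j)_-$ is not
integrable.

\begin{lemma}\label{L:G}
If $t\mapsto j_t(\omega)$ is concave on $[0,1]$ for a.e.\ $\omega$, then
$t\mapsto\G(j_t)$ is concave.
\end{lemma}

\begin{proof}
The functional $\G$ is monotone and positively homogeneous of degree one, so it
suffices to show that $\G(j)+\G(k)\le\G(j+k)$. If $\G(j)$ or $\G(k)$ is $0$ or
$\infty$, this follows from monotonicity. Otherwise $\log j$, $\log k$ and
$\log(j+k)$ are integrable, and Jensen's inequality gives
\[
 \frac{\G(j)+\G(k)}{\G(j+k)}=\G\Big(\frac j{j+k}\Big)+\G\Big(\frac k{j+k}\Big)
 \le\int\frac j{j+k}+\int\frac k{j+k}=1.\qedhere
\]
\end{proof}

\begin{theorem}[$\NC^1(N)\Rightarrow\NC^e(N)$]\label{T:forward}
Assume $\NC^1(N)$. Then $t\mapsto\U_{N-1}(\mu_t|\mm_L)$ is concave on $[0,1]$
along the plan of Theorem \ref{T:plan}.
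\end{theorem}

\begin{proof}
By Lemma \ref{L:density}, for $\mathbb P$-a.e.\ $(z,u)$ the derivatives
$\partial_uX_0$ and $\partial_uX_1$ exist and are positive. At such a point set
\[
 j_t:=\Big(\frac{\partial_uX_t}{q(z)}\Big)^{\frac1{N-1}}\,
 h(z,X_t)^{\frac{N-2}{N-1}} .
\]
Here $\partial_uX_t$ is affine in $t$, and $h(z,X_t)$ is concave in $t$. So
$j_t$ is concave in $t$, by Lemma \ref{L:G} on a two-point space. By
\eqref{eq:density}, $j_t=\rho_t(z,X_t)^{-1/(N-1)}$ holds $\mathbb P$-a.e. Since
$(z,X_t)$ has law $\mu_t$, we obtain
\[
 \U_{N-1}(\mu_t|\mm_L)=\G(j_t),
\]
which is \eqref{eq:intro}; the conventions for non-integrable logarithms agree
on the two sides. Apply Lemma \ref{L:G} again, now to $\mathbb P$.
\end{proof}

\begin{remark}
If $\mathrm e(t):=\Ent(\mu_t|\mm_L)$ is finite on $(0,1)$, Remark \ref{R:dist}
turns Theorem \ref{T:forward} into the differential form of
\cite[Th.~7.3]{CMM}: the function $\mathrm e$ is convex, and
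$\mathrm e''\ge(\mathrm e')^2/(N-1)$ in the sense of distributions.
\end{remark}

\section{Equivalence of the three conditions}\label{S:equiv}

\subsection{From the entropy to the generators}

\begin{theorem}[$\NC^e(N)\Rightarrow\NC^1(N)$]\label{T:converse}
If $H$ is locally achronal and $\NC^e(N)$ holds, then $\NC^1(N)$ holds.
\end{theorem}

\begin{proof}
Fix $S=S_k$ and $z_0\in S$, and use \eqref{eq:mL} on $H_S$. Concavity is a local
property. So it suffices to prove the concavity inequality for $h(z_0,\cdot)$
between points $s_0<s_1$ such that $\Psi(\{z_0\}\times[s_0,s_1])$ lies in an open
set $V\subset H$ containing no pair $x\ll y$. Put
\[
 \ell_i:=h(z_0,s_i),\qquad \ell_t:=(1-t)\ell_0+t\ell_1,\qquad
 s_t:=(1-t)s_0+ts_1 .
\]
We must show that $h(z_0,s_t)\ge\ell_t$ for $t\in(0,1)$.

For small $\eps>0$, choose a Borel set $Z\subset S$ within distance $\eps$ of
$z_0$, with $0<\sigma(Z)<\infty$. Set $c_\eps:=\eps\sigma(Z)$, and consider the
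boxes
\[
 C_t:=Z\times[s_t,s_t+\eps\ell_t].
\]
For $i=0,1$, let $\mu_i$ be the image under $\Psi$ of the normalized restriction
of $\sigma\otimes\Leb$ to $C_i$. If $\eps$ is small, then $s_0+\eps\ell_0<s_1$
and all the sets $\Psi(C_t)$ lie in $V$. The curves
$t\mapsto\Psi(z,s_t+\eps\ell_tu)$, with $z\in Z$ and $u\in(0,1)$, then show that
$\mu_0,\mu_1$ are null connected along $H$.

Let $(\mu_t)$ be given by $\NC^e(N)$. Whichever null-geodesic plan produces it,
$z$ is constant and $s$ is affine along its curves, so $\mu_t$ is concentrated
on $\Psi(C_t)$. Jensen's inequality and the continuity of $h$ give, as
$\eps\to0$,
\[
 \U_{N-1}(\mu_t|\mm_L)^{N-1}\le\mm_L(\Psi(C_t))
 =c_\eps\big(\ell_t\,h(z_0,s_t)^{N-2}+o(1)\big).
\]
For $i=0,1$, the density of $\mu_i$ on $\Psi(C_i)$ is
$(c_\eps\ell_ih^{N-2})^{-1}$. Hence
\[
 \U_{N-1}(\mu_i|\mm_L)^{N-1}=c_\eps\big(\ell_i^{N-1}+o(1)\big).
\]
Insert these in \eqref{eq:NCe}, divide by $c_\eps^{1/(N-1)}$, and let
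$\eps\to0$. We get $\big(\ell_t\,h(z_0,s_t)^{N-2}\big)^{1/(N-1)}\ge\ell_t$, that
is, $h(z_0,s_t)\ge\ell_t$.
\end{proof}

\subsection{From the generators to the Ricci tensor}
Fix $p\in M$, and let $\hat H\subset T_pM$ be the future null cone without its
tip. Let $O\subset T_pM$ be a ball around $0$, so small that $\exp_p$ maps it
diffeomorphically onto an open set carrying a smooth function $x^0$ with
time-like gradient. We call $H:=\exp_p(\hat H\cap O)$ a \emph{local future
light-cone}.

This is an admissible $C^2$ null hypersurface. Indeed, it is a $C^1$
hypersurface, and by the Gauss lemma the null vector
$\frac{\de}{\de s}\big|_{s=1}\exp_p(sw)$ is normal to it at $\exp_p(w)$. This
normal is a $C^1$ function of the point, so $H$ is $C^2$. The function $x^0$ is
strictly monotone along the generators, and its level sets in $H$ at rational
heights provide the cross-sections $S_k$.

\begin{theorem}[$\NC^1(n)$ on light-cones $\Rightarrow$ NEC]\label{T:cone}
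If a local future light-cone at $p$ satisfies $\NC^1(n)$ with $\Phi=0$, then
$\Ric(v,v)\ge0$ for every null $v\in T_pM$.
\end{theorem}

\begin{proof}
We may assume $v\in\hat H$. Let $\gamma(s):=\exp_p(sv)$. The frame $E_k$ and the
matrix $\mathsf R$ extend continuously to $s=0$, and the vectors $E_k(0)$ are
tangent to $\hat H$ at $v$. Varying $v$ inside $\hat H$ in these directions
gives Jacobi fields whose matrix $Y$ satisfies \eqref{eq:y} for small $s>0$, with
$Y(0)=0$ and $Y'(0)=I$. Thus $Y''=-\mathsf RY=O(s)$, and so
\[
 Y'=I+O(s^2),\qquad Y=s\big(I+O(s^2)\big),\qquad B=Y'Y^{-1}=s^{-1}I+O(s).
\]
In particular $B^\circ=O(s)$. By $\NC^1(n)$ and \eqref{eq:Ray}, we have
$\Ric(\dot\gamma,\dot\gamma)\ge-|B^\circ|^2$. Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) is Theorem \ref{T:plan} together with Lemma \ref{L:density}. Parts (2)
and (3) are Theorems \ref{T:forward} and \ref{T:converse}. Part (4) is Corollary
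\ref{C:NEC} together with Theorem \ref{T:cone}.
\end{proof}

We close with the role of condition \eqref{eq:tau}.

\begin{example}\label{E:vicious}
Let $M=(\R/\mathbb Z)\times\mathbb H^{n-1}$, where $\mathbb H^{n-1}$ is
hyperbolic space, with $g=-\de t^2+g_{\mathbb H^{n-1}}$. Any two points are
joined by a time-like curve winding sufficiently many times around the circle.
So $\tau>0$ everywhere, no measures are null connected, and $\NC^e(n)$ holds
vacuously on every $H$. However, $\Ric(v,v)=-(n-2)<0$ for $v=\partial_t+e$, with
$e$ a unit vector tangent to $\mathbb H^{n-1}$. The NEC fails, and by Theorem
\ref{T:cone} so does $\NC^1(n)$ on local light-cones.
\end{example}

\begin{remark}\label{R:notau}
Local achronality was used only to verify \eqref{eq:tau} for the test measures
in Theorem \ref{T:converse}. As a hypothesis, \eqref{eq:tau} was used only in
Step 1 of Theorem \ref{T:plan}, to obtain the same property for the monotone
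plan. So if \eqref{eq:tau} is deleted from Definition \ref{D:plans}, the same
proofs give Theorem \ref{T:main} without the achronality assumption. With this
reading, NEC $\Leftrightarrow\NC^1(n)\Leftrightarrow\NC^e(n)$ in every $C^2$
spacetime.
\end{remark}

\end{document}
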